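\documentclass[10pt,oneside]{amsart}
\usepackage[paper=a4paper,text={137mm,205mm},centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\PSL{\operatorname{PSL}(2,\mathbb{C})}
\def\ncl#1{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Non-meridional epimorphisms from cable knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Cha and Suzuki found infinitely many pairs of prime knots whose
  groups are related by an epimorphism, but by none that preserves
  meridians.  Their proof rests on a computer enumeration of
  representations and twisted Alexander polynomials.  We give a short
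  proof which needs no such computation.  Our targets are obtained by
  twisting the unknot, and our sources are cable knots.
\end{abstract}

\maketitle

\section{Introduction}

Write $G(K)=\pi_1(S^3-K)$ for the group of a knot or link $K$ in~$S^3$.
Prime knots are partially ordered by the existence of epimorphisms
between their groups, and a good deal is known about this order.
Kitano and Suzuki determined it for knots with at most ten
crossings~\cite{KS}.  Ohtsuki, Riley, and Sakuma constructed families
of epimorphisms between 2-bridge knot groups~\cite{ORS}, and Silver and
Whitten classified the knots lying below a torus knot~\cite{SW}.  Agol
and Liu showed that only finitely many knot groups are quotients of a
given one~\cite{AL}.

\subsection*{Meridional epimorphisms}

A \emph{meridian} in $G(K)$ is any conjugate of the class of a meridian
curve, taken with either orientation.  A homomorphism of knot groups is
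\emph{meridional} if it takes a meridian to a meridian.  An individual
epimorphism can fail to be meridional~\cite{JL}, but one may still ask
the following (see \cite[Section~2]{SW} and \cite[Section~1]{SWW}).

\begin{question}
  If $G(K')$ is a quotient of $G(K)$, can the epimorphism be chosen to
  be meridional?
\end{question}

Cha and Suzuki showed that in general it cannot.  The purpose of this
paper is to give a simpler proof of their theorem.

\begin{theorem}[{Cha--Suzuki \cite[Theorem~1.1]{CS}}]
  \label{theorem:main}
  For infinitely many distinct pairs $(K,K')$ of prime knots, $G(K)$
  admits an epimorphism onto $G(K')$ but admits no meridional
  epimorphism onto~$G(K')$.
\end{theorem}

The proof in \cite{CS} begins with two particular knots, whose groups
map onto those of the trefoil and the figure eight.  Meridional
epimorphisms are excluded by listing, by computer, all representations
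into $\operatorname{SL}(2,\mathbb F_5)$ or
$\operatorname{SL}(2,\mathbb F_7)$ together with their twisted
Alexander polynomials.  A further argument, involving residual
solvability and JSJ decompositions, turns each example into an infinite
family.

We use one observation for both existence and nonexistence.  Roughly
speaking, an element $g$ of a hyperbolic knot group $G$ is the image of
a meridian under an epimorphism from the group of an $n$-strand cable
knot exactly when $G/\ncl{g^n}$ is cyclic of order~$n$.  Here
$\ncl{\,\cdot\,}$ denotes normal closure.  So it is enough to find a
knot group in which some element has this property and the meridian
does not.  Twisting the unknot $n$ times provides one.

In Section~\ref{section:construction} we construct the knots and the
epimorphisms.  In Section~\ref{section:nonexistence} we rule out
meridional epimorphisms and deduce Theorem~\ref{theorem:main}.  Apart
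from standard facts on 2-bridge links, hyperbolic knots and cables, the
only result used without proof is Thurston's hyperbolic Dehn filling
theorem.

\section{Construction of epimorphisms from cable knot groups}
\label{section:construction}

\subsection{Twisting the unknot}

In this subsection we construct the target knots.  We use the Dehn
filling theorem in the following form.

\begin{theorem}[{Thurston \cite[Theorem~5.8.2]{Th}; see
    \cite[Appendix~B]{BP}}]
  \label{theorem:filling}
  Let $L\subset S^3$ be a hyperbolic link, with meridians $\mu_i$ and
  longitudes~$\lambda_i$.  There is a constant $c$ with the following
  property.  Perform Dehn filling on some or all of the components,
  with integer coefficients $(a_i,b_i)$, not necessarily coprime, such
  that $|a_i|+|b_i|>c$.  Then the result is a complete hyperbolic
  orbifold of finite volume, with cone angle $2\pi/\gcd(a_i,b_i)$ along
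  the $i$th core.  In particular its group, the quotient of $G(L)$ by
  the relators $\mu_i^{a_i}\lambda_i^{b_i}$, is a lattice in $\PSL$ and
  hence is nonabelian.
\end{theorem}

Fix a hyperbolic link $U\cup\alpha$ whose two components are unknotted
and have linking number one.  The 2-bridge link of type $(14,3)$ is an
example.  Its components are unknotted, as in any 2-bridge link.  It is
not a torus link since $3\not\equiv\pm1 \pmod{14}$, so it is hyperbolic
by \cite[Corollary~2]{Me}.  The usual formula \cite[Chapter~12]{BZ}
gives the linking number
\[
  \sum_{i=1}^{7}(-1)^{\lfloor 3(2i-1)/14\rfloor}=1+1-1-1-1+1+1=1.
\]
Since $\alpha$ is unknotted, $1/n$ surgery on $\alpha$ yields~$S^3$.
Let $T_n$ be the knot into which this surgery carries~$U$.

\begin{proposition}
  \label{proposition:target}
  For all sufficiently large $n$ the knot $T_n$ is hyperbolic, and the
  following hold:
  \begin{enumerate}
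  \item there is an element $g\in G(T_n)$ whose image generates
    $G(T_n)/\ncl{g^n}$;
  \item if $x\in G(T_n)$ is a meridian, then $G(T_n)/\ncl{x^n}$ is
    nonabelian.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $\mu_\alpha$ and $\lambda_\alpha$ be the meridian and
  zero-linking longitude of $\alpha$, so that
  $G(T_n)=G(U\cup\alpha)/\ncl{\mu_\alpha\lambda_\alpha^n}$.  Let $g$ be
  the image of~$\lambda_\alpha$.  Then
  \[
    G(T_n)/\ncl{g^n}
    =G(U\cup\alpha)/\ncl{\mu_\alpha,\lambda_\alpha^n}
    =G(U)/\ncl{\lambda_\alpha^n}.
  \]
  As the linking number is one, $\lambda_\alpha$ generates $G(U)=\Z$.
  This proves~(1).

  Filling $\alpha$ with coefficients $(1,n)$ gives $S^3-T_n$.  Filling
  $U$ as well, with coefficients $(n,0)$, gives an orbifold with group
  $G(T_n)/\ncl{x^n}$.  For $n>c$, Theorem~\ref{theorem:filling} shows
  that $T_n$ is hyperbolic and that (2) holds.
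\end{proof}

\begin{remark}
  Twisting by multiples of $n$ along an unknotted circle goes back to
  Fox~\cite{Fox}.  The proof of~(1) is close to an argument of Silver,
  Whitten, and Williams~\cite{SWW}, who find normal generators by
  showing that a suitable quotient of a knot group is unchanged by an
  unknotting move.
\end{remark}

Recall that a hyperbolic knot $T$ is prime, and that $G(T)$ is a
nonabelian torsion-free subgroup of~$\PSL$.  Consequently
\begin{equation}
  \label{equation:centralizer}
  \text{every nontrivial element of $G(T)$ has abelian centralizer.}
  \tag{$*$}
\end{equation}
Indeed, a M\"obius transformation of infinite order is conjugate to
$z\mapsto z+1$ or to $z\mapsto az$ with $a\ne\pm1$.  The first commutes
only with translations, and the second only with the maps
$z\mapsto bz$.

\subsection{Johnson's method}

The companions of our cable knots are supplied by the following
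classical result.  Cha and Suzuki apply it to the target knot group,
whereas we will apply it to a subgroup of finite index.  We include a
version of Johnson's band sum proof.

\begin{lemma}[Gonz\'alez-Acu\~na \cite{GA}, Johnson \cite{Jo}]
  \label{lemma:johnson}
  If a finitely generated group $N$ is the normal closure of $a\in N$,
  then there are a knot $J$ and an epimorphism $G(J)\to N$ taking a
  meridian to~$a$.
\end{lemma}

\begin{proof}
  Consider oriented links $L$ with an epimorphism
  $\varphi\colon G(L)\to N$ taking every positive meridian to a
  conjugate of~$a$.  Finitely many conjugates of $a$ generate $N$, so a
  trivial link with enough components is an example.  Since $\varphi$
  is onto, each component of such an $L$ can be joined to the basepoint
  by a path for which the resulting meridian is sent to $a$ itself.  It
  therefore suffices to reduce the number of components when there are
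  at least two.

  Choose such paths for two different components.  By general position
  they form an embedded arc.  A thin ball neighborhood $B$ of this arc
  meets $L$ in a trivial 2-string tangle, whose group is generated by
  the two chosen meridians.  Thus, on $B-L$, the map $\varphi$ is the
  homomorphism onto $\langle a\rangle$ which sends every positive
  meridian to~$a$.  Form $L'$ by joining the two strings with a band in
  $B$ that respects orientations.  The group of $B-L'$ also maps onto
  $\langle a\rangle$ with every positive meridian sent to $a$, and the
  two homomorphisms agree on the punctured sphere $\partial B-L$.  By
  van Kampen's theorem we obtain a homomorphism $G(L')\to N$ which
  agrees with $\varphi$ outside $B$ and has the same image
  as~$\varphi$.  So $L'$ is a link of the same kind with one component
  fewer.
\end{proof}

\subsection{Passing to a cable}

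Let $J$ be a knot, and identify a tubular neighborhood $V$ of $J$ with
$S^1\times D^2\subset\mathbb C^2$ using the zero framing.  For coprime
integers $n,q\ge2$, the \emph{$(n,q)$-cable} of $J$ is the knot
\[
  J_{n,q}=\{(z^n,\tfrac12 z^q)\mid z\in S^1\}\subset V.
\]
Put $C=V-J_{n,q}$.  Let $\mu,\lambda\in\pi_1(\partial V)$ be the
meridian and longitude of $J$, and let $m\in\pi_1(C)$ be a positive
meridian of~$J_{n,q}$.  We need three elementary facts.

\begin{enumerate}
\item[(C1)] $G(J_{n,q})$ is the pushout of $G(J)$ and $\pi_1(C)$ over
  $\pi_1(\partial V)$.
\item[(C2)] $H_1(C)$ is free abelian on $[m]$ and $[\lambda]$, and
  $[\mu]=n[m]$.
\item[(C3)] The element $h=\lambda^n\mu^q$ is central in $\pi_1(C)$,
  and its class in $H_1(S^3-J_{n,q})=\Z$ is~$nq$.
\end{enumerate}

The first is van Kampen's theorem.  For the second, embed $V$ as an
unknotted solid torus.  Then $C$ is homotopy equivalent to the
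complement of a 2-component link with meridians $m$ and $\lambda$, and
$\mu$ bounds a disk which the cable crosses $n$ times positively.  For
the third, the circle action $z\cdot(u,v)=(z^nu,z^qv)$ preserves $C$,
and $h$ is the orbit of the basepoint, so it is central.  Its class is
$nq$ by (C2), because $\lambda$ is null-homologous in the exterior
of~$J$.

\begin{proposition}
  \label{proposition:existence}
  Let $T$ be a hyperbolic knot and let $n\ge2$.  Suppose that the image
  of $g\in G(T)$ generates $G(T)/\ncl{g^n}$.  Then there is a
  nontrivial knot $J$ such that, for every $q\ge2$ coprime to $n$, some
  epimorphism $G(J_{n,q})\to G(T)$ takes $m$ to~$g$.
\end{proposition}

\begin{proof}
  Let $N=\ncl{g^n}$.  By hypothesis every element of $G(T)$ has the
  form $yg^i$ with $y\in N$ and $0\le i<n$.  So $N$ has finite index,
  and is finitely generated.  Moreover
  $(yg^i)g^n(yg^i)^{-1}=yg^ny^{-1}$, so $N$ is the normal closure of
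  $g^n$ \emph{in $N$ itself}.  Lemma~\ref{lemma:johnson} gives a knot
  $J$ and an epimorphism $\varphi\colon G(J)\to N$ with
  $\varphi(\mu)=g^n$.  Since $G(T)$ is not cyclic,
  $N\ne\langle g^n\rangle$.  Hence $J$ is nontrivial and $g^n\ne1$.

  Both $g$ and $\varphi(\lambda)$ commute with $g^n=\varphi(\mu)$, so
  they commute with each other by~\eqref{equation:centralizer}.  By
  (C2) we may therefore define
  \[
    \psi\colon\pi_1(C)\longrightarrow H_1(C)\longrightarrow G(T),
    \qquad \psi(m)=g,\quad\psi(\lambda)=\varphi(\lambda).
  \]
  Then $\psi(\mu)=g^n=\varphi(\mu)$, so $\varphi$ and $\psi$ agree
  on~$\pi_1(\partial V)$.  By (C1) they define a homomorphism
  $G(J_{n,q})\to G(T)$.  Its image contains $N$ and $g$, so it is onto.
\end{proof}

\section{Powers of meridians and nonexistence of meridional
  epimorphisms}
\label{section:nonexistence}

\subsection{An obstruction for cable knots}

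Our obstruction is a converse to
Proposition~\ref{proposition:existence}.  It holds for every companion,
so we need to know nothing about the knot $J$ constructed there.

\begin{proposition}
  \label{proposition:obstruction}
  Let $J$ be any knot and let $T$ be a hyperbolic knot.  If
  $f\colon G(J_{n,q})\to G(T)$ is an epimorphism, then
  $G(T)/\ncl{f(m)^n}$ is abelian.
\end{proposition}

\begin{proof}
  On abelianizations $f$ induces a surjection $\Z\to\Z$, that is, an
  isomorphism.  So $f(h)\ne1$ by~(C3).  The image $A$ of $\pi_1(C)$ in
  $G(T)$ centralizes $f(h)$, and hence is abelian
  by~\eqref{equation:centralizer}.  Now (C2) gives $f(\mu)=f(m)^n$.
  Since $\mu$ normally generates $G(J)$, the image of $G(J)$ in
  $G(T)/\ncl{f(m)^n}$ is trivial.  By (C1) and the surjectivity of $f$,
  this quotient is the image of the abelian group~$A$.
\end{proof}

\begin{remark}
  Related arguments appear in work of Silver and Whitten
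  \cite[Section~2]{SW}.  They use the center to restrict epimorphisms
  from torus knot groups, and the quotient by the square of a meridian
  to restrict meridional epimorphisms from 2-bridge knot groups.
\end{remark}

\subsection{Infinitely many pairs}

It remains to vary the cabling parameter~$q$.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
  Fix $n\ge2$ for which Proposition~\ref{proposition:target} holds.
  By part~(1) of that proposition and
  Proposition~\ref{proposition:existence}, there is a nontrivial knot
  $J$ such that $G(J_{n,q})$ maps onto $G(T_n)$ for every $q\ge2$
  coprime to~$n$.  For any such epimorphism $f$, the group
  $G(T_n)/\ncl{f(m)^n}$ is abelian by
  Proposition~\ref{proposition:obstruction}.  So $f(m)$ is not a
  meridian, by Proposition~\ref{proposition:target}(2).  Every meridian
  of $J_{n,q}$ is conjugate to $m^{\pm1}$, so $f$ is not meridional.

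  The knot $T_n$ is prime because it is hyperbolic, and $J_{n,q}$ is
  prime because cable knots are prime (\cite{Sch}; see also
  \cite[Chapter~4]{Cr}).  Finally, by the satellite formula
  \cite[Theorem~6.15]{Li}, the Alexander polynomial of $J_{n,q}$ is
  \[
    \Delta_J(t^n)\cdot\frac{(t^{nq}-1)(t-1)}{(t^n-1)(t^q-1)}.
  \]
  Its degree $n\deg\Delta_J+(n-1)(q-1)$ increases strictly with~$q$.
  Hence the pairs $(J_{n,q},T_n)$ are distinct.
\end{proof}

\begin{remark}
  The following comments are not needed for the proof.
  \begin{enumerate}
  \item The volumes of the knots $T_n$ converge to that of
    $U\cup\alpha$ and are strictly smaller \cite[Chapter~6]{Th}.  So
    infinitely many hyperbolic knots occur as $K'$ in
    Theorem~\ref{theorem:main}, each for infinitely many~$K$.  These
    pairs are different from those of \cite{CS}, and we make no claim
    about the trefoil or the figure eight as a target.
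  \item At the cost of further citations one may take any $n\ge2$, for
    instance $n=2$.  By Ichihara's classification~\cite{Ic}, every
    exceptional surgery on one component of a hyperbolic 2-bridge link
    is integral, so $T_n$ is hyperbolic.  If $G(T_n)/\ncl{x^n}$ were
    abelian for a meridian $x$, then the $n$-fold cyclic branched cover
    of $T_n$ would be simply connected, contrary to the solution of the
    Smith conjecture~\cite{MB}.
  \end{enumerate}
\end{remark}

\end{document}
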